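# Exact CP conditions for time-non-local GKSL-like master equations at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A master equation (ME) whose memory kernel has the Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) form need not generate a completely positive (CP) quantum dynamical map (QDM). The usual weak-coupling arguments show only that an approximation of the QDM is CP. This paper treats the exact solution, at all times and in any finite dimension. For exponentially decaying kernels with arbitrary two-time dependence, a finite test matrix independent of the coupling is constructed. Its positive semidefiniteness is necessary for CP at weak coupling. Its positive definiteness is sufficient under two further assumptions, which can be dropped for time-convoluted kernels. For any GKSL generator multiplied by a log-convex memory function, such as an exponential, a necessary and sufficient condition is obtained. In this case CP at short times is equivalent to CP at all times for all sufficiently weak couplings. For large classes of generators the condition is a single inequality.

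## 1 Introduction

An open quantum system evolves under a quantum dynamical map (QDM), which must be completely positive (CP) and trace preserving. In practice the QDM is specified through a master equation (ME). Trace preservation can be read off from the ME, but CP usually cannot. For semigroups the question is settled by the GKSL theorem [1, 2].

A natural way to add memory is to place a GKSL generator under a time integral. Barnett and Stenholm showed that the result can be unphysical even for an exponential memory function [3]. Two main lines of work followed. One derives CP conditions for solvable models, mostly of a qubit [4–7]. The other obtains sufficient conditions in any dimension by expanding the QDM in CP terms, as in the renewal, semi-Markov and legitimate-pair constructions [7–10] and their two-time extension [11]. Individual equations can also be examined case by case [12].

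Watanabe, Suzuki, Unoki and Nakazato [13] studied GKSL-like kernels with arbitrary dependence on two times. For the time-non-local ME they obtained CP in two ways. The first modifies the ME by terms of higher order in the coupling. The second assumes, among other things, that the evolution without jumps is CP. Related work bounds the error of time-local approximations at weak memory [14], or gives a criterion for Redfield evolution to stay near a CP map [15]. Nearness to a CP map does not decide CP, however, because every QDM starts on the boundary of the set of CP maps.

This paper determines when the unmodified time-non-local ME is CP at weak coupling. The answer depends on the algebra generated by the Lindblad operators, and many kernels violate CP at every nonzero coupling. To my knowledge, a necessary and sufficient condition on a general generator was not previously available even for exponential memory.

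Three ideas are borrowed. The weighting of operators in Sec. 2.3 is modelled on the nilpotent approximation of hypoelliptic operators [16]. Sec. 3.3 uses the fixed-point relation between memory kernels and time-local generators [17], with estimates similar to those of [14]. Sec. 4.2 uses the subordination principle of Prüss [18], which for exponential memory goes back to Kac [19].

## 2 Setup and goals

### 2.1 QDMs and process matrices

Let $M_d$, $d\ge2$, be the space of $d\times d$ matrices with inner product $\langle A|A'\rangle={\rm Tr}(A^\dagger A')/d$. The superoperator $\Phi\rho=\sum_jA_j\rho C_j^\dagger$ has the process matrix
$$\chi(\Phi)=\sum_j|A_j\rangle\langle C_j|,$$
and $\Phi$ is CP iff $\chi(\Phi)\ge0$ [20]. Composition of superoperators corresponds to the product
$$|A\rangle\langle C|\star|A'\rangle\langle C'|=|AA'\rangle\langle CC'|. \tag{2.1}$$
Its unit is $\mathbf 1=|I\rangle\langle I|$. A $\star$-product of Hermitian operators is Hermitian, and a $\star$-product of positive semidefinite operators is positive semidefinite. Both facts remain true if the matrix product in (2.1) is replaced by another bilinear product.

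### 2.2 GKSL-like master equations

The ME studied here is
$$\frac{d}{dt}\Lambda_t=g^2\int_0^t ds\,\mathcal L_{t,s}\Lambda_s,\qquad\Lambda_0={\rm id}, \tag{2.2}$$
with coupling $g>0$ and kernel
$$\mathcal L_{t,s}\rho=\sum_iL^i_{t,s}\rho L^{i\dagger}_{t,s}-W_{t,s}\rho-\rho W_{t,s}^\dagger,\qquad W_{t,s}=iH_{t,s}+\frac12\sum_iL^{i\dagger}_{t,s}L^i_{t,s}. \tag{2.3}$$
The Lindblad operators are taken to be traceless, which only redefines the Hermitian operator $H_{t,s}$. Then
$$\chi(\mathcal L_{t,s})=B_{t,s}-|W_{t,s}\rangle\langle I|-|I\rangle\langle W_{t,s}|,\qquad B_{t,s}=\sum_i|L^i_{t,s}\rangle\langle L^i_{t,s}|.$$
The following is assumed throughout.

**(A)** $B_{t,s}$ and $W_{t,s}$ are continuous on $t\ge s\ge0$, and their norms are at most a constant times $e^{-\nu(t-s)}$, with $\nu>0$.

The ME is called **CP at weak coupling** if there is $g_0>0$ such that $\Lambda_t$ is CP for all $t\ge0$ and all $0<g\le g_0$.

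### 2.3 The test matrix

Let $\mathcal S$ be the span of all $L^i_{t,s}$, that is, of the ranges of all $B_{t,s}$. Give weight 1 to the elements of $\mathcal S$ and weight 2 to each $W_{t,s}$. Let $F_n$ be the span of their products of total weight at most $n$. Thus
$$F_0=\mathbb CI,\qquad F_1=\mathbb CI\oplus\mathcal S,\qquad F_aF_b\subset F_{a+b}.$$
The union of the $F_n$ is an algebra $\mathcal A$. Let $N$ be the smallest index with $F_N=\mathcal A$. Let $P_n$ be the orthogonal projection onto $E_n=F_n\ominus F_{n-1}$, with $E_0=F_0$. In particular $E_1=\mathcal S$. All process matrices below are supported on $\mathcal A$ and are regarded as operators on $\mathcal A$.

Define a product that keeps only the highest weight,
$$A\cdot_0A'=P_{a+b}(AA')\qquad(A\in E_a,\ A'\in E_b),$$
and let $\star_0$ be the corresponding product (2.1). Put
$$K^0_{t,s}=B_{t,s}-|P_2W_{t,s}\rangle\langle I|-|I\rangle\langle P_2W_{t,s}|.$$
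The **test matrix** is
$$\Gamma_t=\mathbf 1+\sum_{n=1}^N\int_{1>u_1>\dots>u_{2n}>0}du\;K^0_{tu_1,tu_2}\star_0\cdots\star_0K^0_{tu_{2n-1},tu_{2n}}. \tag{2.4}$$
It is Hermitian, continuous in $t$, independent of $g$, and of size at most $d^2$. At $t=0$ it is given by linear algebra alone:
$$G:=\Gamma_0=\sum_{n=0}^N\frac{(K^0_{0,0})^{\star_0n}}{(2n)!}. \tag{2.5}$$
Finally, define
$$\theta=\min\Big\{\Big(\sum_{i,j}|c_{ij}|^2\Big)^{1/2}:\ W_{0,0}-\sum_{i,j}c_{ij}L^i_{0,0}L^j_{0,0}\in F_1\Big\}, \tag{2.6}$$
with $\theta=\infty$ if no such coefficients exist.

### 2.4 Overview of the results

The first two theorems allow arbitrary two-time dependence.

**Theorem 1.**

1. If $\Gamma_t\not\ge0$ for some $t>0$, then $\Lambda_t$ fails to be CP for all sufficiently small $g$.
2. If $G\not\ge0$, then for every $g>0$ the map $\Lambda_t$ fails to be CP for all sufficiently small $t>0$. This happens whenever $\theta>1/2$.

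The converse uses two more conditions.

**(B)** There are $\tau,\beta>0$ such that $\tau^{-1}\int_t^{t+\tau}du\int_0^uds\,B_{u,s}\ge\beta P_1$ for all $t\ge0$.

**(C)** Every $W_{t,s}$ lies in $\mathcal Q:=F_1+{\rm span}(\mathcal S\mathcal S)$.

Condition (B) says that no dissipation channel fades out on average.

**Theorem 2.** Assume (B) and (C).

1. There are $T,g_1>0$ such that, for all $g\le g_1$, every $\Lambda_s$ is invertible and $\Lambda_t\Lambda_s^{-1}$ is CP whenever $t-s\ge T$.
2. Suppose also that the least eigenvalue $\mu(t)$ of $\Gamma_t$ is positive for $t>0$, and that $\liminf_{t\to0}\mu(t)/t>0$. Then the ME is CP at weak coupling.

For a time-convoluted kernel, (B) always holds, and (C) holds whenever $\Gamma_t\ge0$ for all $t$.

The main result removes the gap between definiteness and semidefiniteness.

**Theorem 3.** Let $\mathcal L_{t,s}=k(t-s)\mathcal L$, where $\mathcal L$ is any GKSL generator. Let $k>0$ be continuous, log-convex and exponentially decaying, with $k(0)=1$. The following are equivalent.

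- (a) The ME is CP at weak coupling.
- (b) For some $g>0$, $\Lambda_t$ is CP along a sequence of positive times tending to zero.
- (c) $G\ge0$.

Every finite convex combination of decaying exponentials is an admissible $k$, and (c) does not depend on $k$. Write $L^i$ and $W$ for the operators of $\mathcal L$.

**Theorem 4.** In the setting of Theorem 3, suppose that $N\le3$, or that $[W,L^i]\in F_2$ for all $i$. Then $G\ge0$ iff $\theta\le1/2$.

Sec. 3 treats two-time kernels and Sec. 4 treats time-convoluted kernels. Sec. 5 proves Theorem 4 and gives examples. App. A applies Theorem 2 to the Redfield equation. App. B shows that $\theta\le1/2$ does not imply $G\ge0$ in general.

## 3 Time-non-local GKSL-like form

This section does not use the relation between $W_{t,s}$ and $L^i_{t,s}$ in (2.3). Except in the statement about $\theta$, it also does not use $B_{t,s}\ge0$. It is enough that $B_{t,s}$ is Hermitian and supported on traceless matrices.

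### 3.1 The rescaled process matrix tends to $\Gamma_t$

For $0\le\delta\le1$ define
$$D_\delta=\sum_n\delta^nP_n,\qquad A\cdot_\delta A'=\sum_{n\le a+b}\delta^{a+b-n}P_n(AA')\quad(A\in E_a,\ A'\in E_b).$$
For $\delta>0$ one has $A\cdot_\delta A'=D_\delta^{-1}\big((D_\delta A)(D_\delta A')\big)$. This product is therefore associative with unit $I$, and by continuity so is $\cdot_0$. Let $\star_\delta$ be the corresponding product (2.1).

For $\delta>0$, the map $R_\delta X=D_\delta^{-1}XD_\delta^{-1}$ is an isomorphism from $\star$ to $\star_\delta$. It preserves positive semidefiniteness in both directions. It sends $\delta^2\chi(\mathcal L_{t,s})$ to
$$K^\delta_{t,s}=B_{t,s}-|W^\delta_{t,s}\rangle\langle I|-|I\rangle\langle W^\delta_{t,s}|,\qquad W^\delta_{t,s}=(P_2+\delta P_1+\delta^2P_0)W_{t,s}. \tag{3.1}$$

Let $\|X\|$ be the operator norm, and let $\|X\|_\delta$ be the induced norm of the map $Y\mapsto X\star_\delta Y$. The latter is submultiplicative for $\star_\delta$ and gives $\mathbf 1$ norm one. The two norms are equivalent uniformly in $\delta$.

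The map $\mathsf K^\delta_{t,s}:Y\mapsto K^\delta_{t,s}\star_\delta Y$ is a polynomial in $\delta$ whose coefficients are real-linear in $B_{t,s}$ and $W_{t,s}$. By (A) there is $M>0$ such that
$$\|\mathsf K^\delta_{t,s}\|\le Me^{-\nu(t-s)},\qquad\|\mathsf K^\delta_{t,s}-\mathsf K^0_{t,s}\|\le M\delta\qquad(0\le\delta\le1). \tag{3.2}$$

**Lemma 1.** There is a constant $\kappa$ such that
$$\|R_{gt}\chi(\Lambda_t)-\Gamma_t\|\le\kappa\,gt\qquad\text{whenever }0<gt\le1. \tag{3.3}$$

*Proof.* Iteration of (2.2) gives the convergent series
$$\Lambda_t={\rm id}+\sum_{n\ge1}g^{2n}\int_{t>t_1>\dots>t_{2n}>0}dt_1\cdots dt_{2n}\,\mathcal L_{t_1,t_2}\cdots\mathcal L_{t_{2n-1},t_{2n}}.$$
Put $t_j=tu_j$ and $\delta=gt$. Then $R_\delta\chi(\Lambda_t)$ is the series (2.4) with $K^\delta,\star_\delta$ in place of $K^0,\star_0$, summed over all $n$.

At $\delta=0$ the $n$th term has only blocks $P_a(\cdot)P_b$ with $a+b=2n$, so it vanishes for $n>N$. By (3.2) and telescoping, the $n$th terms at $\delta$ and at $0$ differ in norm by at most $nM^n\delta/(2n)!$. Summing over $n$ proves (3.3). ∎

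### 3.2 $\Lambda_t$ is not CP if the test matrix has a negative eigenvalue

Let $g\to0$ at fixed $t$ in (3.3). This proves part 1 of Theorem 1. Letting $t\to0$ at fixed $g$ proves the first sentence of part 2.

For the statement about $\theta$, write $B=B_{0,0}$, $L^i=L^i_{0,0}$ and $w=P_2W_{0,0}$. By (2.5), the compression of $G$ to $E_0\oplus E_2$ is
$$\Big|I-\frac w2\Big\rangle\Big\langle I-\frac w2\Big|+\frac1{24}\Delta,\qquad\Delta=B\star_0B-4|w\rangle\langle w|. \tag{3.4}$$
Its $E_0$ block equals 1 and has Schur complement $\Delta/24$. Hence (3.4) is positive semidefinite iff $\Delta\ge0$.

Define $\mathsf Tc=\sum_{i,j}c_{ij}P_2(L^iL^j)$, so that $B\star_0B=\mathsf T\mathsf T^\dagger$. Then $\Delta\ge0$ means $|\langle w|v\rangle|\le\frac12\|\mathsf T^\dagger v\|$ for all $v$. By the Riesz representation theorem, this holds iff $w=\mathsf Tc$ for some $c$ of Euclidean norm at most $1/2$. Therefore
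$$\Delta\ge0\iff\theta\le1/2, \tag{3.5}$$
which completes the proof of Theorem 1. ∎

### 3.3 The ME has an exact time-local form at weak coupling

The error in Lemma 1 grows with $t$. Late times require an estimate that is uniform in time.

**Lemma 2.** In a finite-dimensional normed algebra with $\|\mathbf 1\|=1$, let
$$\dot X_t=\eta\int_0^tds\,K_{t,s}X_s,\qquad X_0=\mathbf 1,$$
where $K_{t,s}$ is continuous and $\|K_{t,s}\|\le Me^{-\nu(t-s)}$. If $0<\eta\le\nu^2/(8M)$, then every $X_t$ is invertible, and $\Omega_t=\dot X_tX_t^{-1}$ satisfies
$$\|\Omega_t\|\le\frac{2\eta M}\nu,\qquad\Big\|\Omega_t-\eta\int_0^tds\,K_{t,s}\Big\|\le\frac{3\eta^2M^2}{\nu^3}. \tag{3.6}$$

*Proof.* Put $r=2\eta M/\nu\le\nu/4$. Since $\Omega_0=0$, there is a maximal interval $[0,t_*)$ on which $X_t$ is invertible and $\|\Omega_t\|<r$. On this interval $\partial_t(X_sX_t^{-1})=-X_sX_t^{-1}\Omega_t$, so
$$\|X_sX_t^{-1}-\mathbf 1\|\le e^{r(t-s)}-1\qquad(s\le t).$$
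The identity $\Omega_t=\eta\int_0^tds\,K_{t,s}X_sX_t^{-1}$ then gives $\|\Omega_t\|\le\eta M/(\nu-r)\le2r/3$. Also $\|X_t^{-1}\|\le e^{rt}$.

If $t_*$ were finite, $X_{t_*}$ would be invertible with $\|\Omega_{t_*}\|\le2r/3$, contradicting maximality. So $t_*=\infty$. The same identity bounds the difference in (3.6) by $\eta M[(\nu-r)^{-1}-\nu^{-1}]\le3\eta^2M^2/\nu^3$. ∎

### 3.4 Rescaled time-local propagators are uniformly positive definite

**Lemma 3.** Assume (C), and fix $\beta,M'>0$. There is $c_0>0$ with the following property. Let $\delta\in[0,1]$ and $\ell\in[\frac12,2]$. Let
$$J_u=B_u-|W_u\rangle\langle I|-|I\rangle\langle W_u|$$
be piecewise constant on $[0,\ell]$, with $B_u\ge\beta P_1$, $W_u\in\mathcal A$ and $\|W_u\|\le M'$. Then the solution of $\dot U_u=J_u\star_\delta U_u$, $U_0=\mathbf 1$, has $\langle v|U_\ell|v\rangle\ge c_0$ for all unit vectors $v\in\mathcal A$.

*Proof.* Products of elements of $\mathcal A$ are taken with $\cdot_\delta$ unless called ordinary. All constants are independent of $\delta,\ell,J$ and $v$.

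Let $\{e_i\}$ be an orthonormal basis of $\mathcal S$. By (C), the ordinary words in the $e_i$ of length at most $n$ span $F_n$. A $\cdot_\delta$-word of length $n$ lies in $F_n$ and has the same $E_n$ component as the ordinary word. By induction on $n$, the $\cdot_\delta$-words of length at most $N$ span $\mathcal A$ for every $\delta\in[0,1]$. By compactness, every linear functional of norm one has modulus at least some fixed $c_1>0$ on one of these words.

Let $V_{u,u'}\in\mathcal A$ solve $\partial_uV_{u,u'}=-W_uV_{u,u'}$ with $V_{u',u'}=I$. These elements and their inverses are uniformly bounded, and $V_{u,u'}=I+O(u-u')$. Expand $U_\ell$ in powers of $B_u$. Since $\star_\delta$ preserves positivity, replacing each $B_u$ by $\beta\sum_i|e_i\rangle\langle e_i|$ gives
$$\langle v|U_\ell|v\rangle\ge\sum_{n\ge0}\beta^n\sum_{i_1,\dots,i_n}\int_{0<u_1<\dots<u_n<\ell}du\,\big|\langle v|V_{\ell,u_n}e_{i_n}V_{u_n,u_{n-1}}\cdots e_{i_1}V_{u_1,0}\rangle\big|^2. \tag{3.7}$$

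The functional $A\mapsto\langle v|V_{\ell,0}A\rangle$ equals 1 at $A=V_{\ell,0}^{-1}v$, so its norm is uniformly bounded below. Hence some word of length $n\le N$ satisfies
$$|\langle v|V_{\ell,0}e_{i_n}\cdots e_{i_1}\rangle|\ge c_2>0.$$
If all $u_j\le r$, the corresponding amplitude in (3.7) differs from this one by $O(r)$. Fix $r\le1/2$ so that the difference is at most $c_2/2$. The lemma follows with $c_0=\min_{n\le N}(\beta r)^nc_2^2/(4\,n!)$. ∎

### 3.5 $\Lambda_t$ is CP at all times if the test matrix is positive definite

Consider part 1 of Theorem 2. Take $\eta\le\min\{\nu^2/(8M),1/(2\tau)\}$, to be fixed below. For $g\le\sqrt\eta$ put $\delta=g/\sqrt\eta$. By (3.1), $X_t=R_\delta\chi(\Lambda_t)$ solves
$$\dot X_t=\eta\int_0^tds\,K^\delta_{t,s}\star_\delta X_s.$$
Lemma 2 applies, so $X_t$ and $\Lambda_t$ are invertible. In the next two paragraphs, products, inverses and exponentials refer to $\star_\delta$. All error terms are uniform in $\delta$ and in time.

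Suppose $1\le\eta(t-s)\le2$. Divide $[s,t]$ into $m=\lfloor(t-s)/\tau\rfloor$ intervals of length $\tau$ and a shorter remainder. Let $J_j$ be the average of $\int_0^uds'\,K^\delta_{u,s'}$ over $u$ in the $j$th interval. By (3.6), the propagator across that interval is
$$\mathbf 1+\eta\tau J_j+O(\eta^2)=e^{\eta\tau J_j}+O(\eta^2).$$
The propagator across the remainder is $\mathbf 1+O(\eta)$. Each factor has $\|\cdot\|_\delta$-norm at most $1+O(\eta)$, and $m\le2/(\eta\tau)$. Telescoping gives
$$X_tX_s^{-1}=e^{\eta\tau J_m}\cdots e^{\eta\tau J_1}+O(\eta). \tag{3.8}$$

By (A) and (B), Lemma 3 applies to the product on the right, with $\ell=m\eta\tau\in[\frac12,2]$. Its constant $c_0$ does not depend on $\eta$. Fix $\eta$ so small that the error in (3.8) has operator norm below $c_0$. Then the Hermitian operator $X_tX_s^{-1}$ is positive definite, and $\Lambda_t\Lambda_s^{-1}$ is CP.

Put $T=1/\eta$ and $g_1=\sqrt\eta$. Any interval of length at least $T$ splits into intervals with lengths in $[T,2T]$. Compositions of CP maps are CP, so part 1 follows.

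For part 2, only $0<t\le T$ remains. The hypothesis and the continuity of $\mu$ give $\mu(t)\ge ct$ on $(0,T]$ for some $c>0$. If $g\le1/T$, Lemma 1 shows that the least eigenvalue of $R_{gt}\chi(\Lambda_t)$ is at least $(c-\kappa g)t$. Therefore $\Lambda_t$ is CP for all $t\ge0$ when
$$g\le g_0=\min\{g_1,\ 1/T,\ c/\kappa\}.\qquad∎$$

## 4 Time-convoluted GKSL-like form

A hat denotes the Laplace transform and $*$ denotes convolution on $[0,\infty)$.

### 4.1 Conditions (B) and (C) need not be assumed

Consider a kernel with $B_{t,s}=B_{t-s}\ge0$ and $W_{t,s}=W_{t-s}$. The operator $\int_0^uB_s\,ds$ increases with $u$. By continuity and the definition of $\mathcal S$, it is positive definite on $\mathcal S$ at some $u=u_0$. Thus (B) holds with $\tau=u_0+1$.

Now suppose $\Gamma_t\ge0$ for all $t$. Let $v\in F_2$ be orthogonal to $\mathcal Q$, so that $v\in E_2$. Put $f(u)=\langle v|W_u\rangle$ and $y=1*1*f$. Every product $B_u\star_0B_{u'}$ annihilates $v$, so (2.4) gives
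$$\langle I|\Gamma_t|I\rangle=1,\qquad\langle v|\Gamma_t|I\rangle=-\frac{y(t)}{t^2},\qquad\langle v|\Gamma_t|v\rangle=\frac{2\,(1*1*1*f*\bar f)(t)}{t^4}.$$
Positivity requires $|y|^2\le2\,(1*1*1*f*\bar f)$.

Average this inequality with the density $\lambda e^{-\lambda t}$, $\lambda>0$. The mean of $y$ is $m(\lambda)=\hat f(\lambda)/\lambda$, and the mean of the right-hand side is $2|m(\lambda)|^2$. Hence the variance of $y$ is at most $|m|^2$.

Differentiating the density shows that $\lambda m'$ is the mean of $(1-\lambda t)(y-m)$. Since $1-\lambda t$ has mean square one, the Cauchy–Schwarz inequality gives $|\lambda m'|\le|m|$. Consequently
$$\frac d{d\lambda}|\hat f(\lambda)|^2=2\lambda|m|^2+2\lambda^2{\rm Re}(\bar mm')\ge0.$$
But $\hat f(\lambda)\to0$ as $\lambda\to\infty$, so $f=0$. Thus $v$ is orthogonal to $\mathcal Q$ and to every $W_u$, and these together span $F_2$. Hence $v=0$, which proves (C) and completes Theorem 2. ∎

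### 4.2 For log-convex memory, $\Gamma_t$ is an average of rescaled copies of $G$

Consider the kernel of Theorem 3, and write $K=K^0_{0,0}$. With powers taken in $\star_0$,
$$\Gamma_t=\sum_{n=0}^Nt^{-2n}a_n(t)K^n,\qquad\hat a_n(\lambda)=\frac{\hat k(\lambda)^n}{\lambda^{n+1}}. \tag{4.1}$$

A Bernstein function is a nonnegative function on $(0,\infty)$ with a completely monotone derivative. Two standard facts are used [21, Chaps. 3, 5 and 11].

- If the Lévy measure of a Bernstein function $f$ has a log-convex tail, then $\lambda/f(\lambda)$ is a Bernstein function.
- A Bernstein function with $\varphi(0+)=0$ has the form $\varphi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda y})\Pi(dy)$. It is the Laplace exponent of a subordinator $\sigma_x$ with drift $b$ and jump measure $\Pi$, so that $\mathbb E\,e^{-\lambda\sigma_x}=e^{-x\varphi(\lambda)}$.

The function $k$ is convex and tends to zero, so it is nonincreasing. For $r\ge0$, the function $r+\lambda\hat k(\lambda)$ is therefore a Bernstein function with Lévy tail $k$. By the first fact,
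$$\varphi(\lambda):=\sqrt{\frac\lambda{\hat k(\lambda)}}=\frac1\pi\int_0^\infty\frac\lambda{r+\lambda\hat k(\lambda)}\,\frac{dr}{\sqrt r}$$
is a Bernstein function, and $\varphi(0+)=0$.

As $\lambda\to\infty$, $\varphi(\lambda)/\lambda\to k(0)^{-1/2}=1$, so the drift is 1. As $\lambda\to0$, $\varphi(\lambda)/\lambda\to\infty$. Hence $\int y\,\Pi(dy)=\infty$, and $\Pi$ has unbounded support.

Let $\xi_t=\inf\{x:\sigma_x>t\}$. Because the drift is 1, $\xi_t$ is continuous in $t$ and $0\le\xi_t\le t$. For $n\ge1$,
$$\mathbb E\,\xi_t^{2n}=\int_0^\infty2n\,x^{2n-1}\,\mathbb P(\sigma_x\le t)\,dx.$$
Its Laplace transform is $(2n)!/(\lambda\varphi^{2n})=(2n)!\,\hat a_n$, so $a_n(t)=\mathbb E\,\xi_t^{2n}/(2n)!$. Since $D_xK^nD_x=x^{2n}K^n$, Eq. (4.1) becomes
$$\Gamma_t=\mathbb E\big[D_{\xi_t/t}\,G\,D_{\xi_t/t}\big]. \tag{4.2}$$

### 4.3 The ME is CP at weak coupling iff $G\ge0$

In Theorem 3, (a) clearly implies (b), and (b) implies (c) by Theorem 1. Assume (c). Then $\theta\le1/2$, so (C) holds, and (B) holds by Sec. 4.1. By Theorem 2, it suffices to show that for every $T>0$ there is $c>0$ with
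$$\mu(t)\ge ct\qquad(0<t\le T). \tag{4.3}$$
This must be shown even when $G$ is singular.

First, the operator
$$\bar G=\int_0^{1/2}dx\,D_xGD_x$$
is positive definite. Otherwise the nonnegative polynomial $\langle v|D_xGD_x|v\rangle$ would vanish identically for some $v\ne0$. Let $n$ be the smallest index with $P_nv\ne0$. The coefficient of $x^{2n}$ is
$$\langle v|P_nGP_n|v\rangle=\frac{\langle v|P_nK^nP_n|v\rangle}{(2n)!}=\frac{n!}{(2n)!}\langle v|P_ne^KP_n|v\rangle,$$
where $e^K$ is the $\star_0$-exponential. This is strictly positive by Lemma 3 with $\delta=0$ and $\ell=1$, a contradiction.

Second, there is $p_0>0$ with $\mathbb P(\sigma_{t/2}\le t)\ge p_0$ on $(0,T]$. Indeed, $x\varphi(\lambda/x)\to\lambda$ as $x\to0$, so $\sigma_x/x\to1$ in probability. Thus $\mathbb P(\sigma_x\le2x)\ge1/2$ for all $x$ up to some $x_0>0$. Since the increments are stationary and independent, one may take $p_0=2^{-j}$ for any integer $j\ge T/(2x_0)$.

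Finally, let $\zeta$ be the first value of $x$ at which $\sigma$ jumps by more than $T$. It is exponentially distributed with rate $\alpha=\Pi((T,\infty))>0$. It is independent of the process $\sigma'\le\sigma$ obtained by deleting all such jumps. If $t\le T$, $\sigma'_{t/2}\le t$ and $\zeta<t/2$, then $\xi_t=\zeta$. Keeping only this event in (4.2) gives
$$\Gamma_t\ge p_0\int_0^{t/2}dx\,\alpha e^{-\alpha x}D_{x/t}GD_{x/t}\ge p_0\,\alpha e^{-\alpha T}\,t\,\bar G.$$
This proves (4.3), and with it Theorem 3. ∎

## 5 Explicit CP conditions

The necessity of $\theta\le1/2$ in Theorem 4 was shown in Sec. 3.2. For sufficiency, assume $\theta\le1/2$ and write
$$w=P_2W,\qquad p=|w\rangle\langle I|,\qquad q=|I\rangle\langle w|,\qquad K=B-p-q.$$
In Secs. 5.1 and 5.2, products of process matrices are $\star_0$-products. By (3.5), $\Delta=B^2-4pq\ge0$.

### 5.1 If $N\le3$, then $\theta\le1/2$ is sufficient

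The matrix $G$ does not connect even and odd weights. Its part on $E_0\oplus E_2$ is (3.4), which is positive semidefinite. Its blocks on $E_1\oplus E_3$ are
$$G_{11}=\frac B2,\qquad G_{31}=G_{13}^\dagger=-\frac{pB+Bp}{24},\qquad G_{33}=\frac{B^3+2pqB+2Bpq+pBq+qBp}{720}.$$
With $z_i^\pm=w\cdot_0L^i\pm L^i\cdot_0w$, their sum is
$$\frac12\sum_i\Big|L^i-\frac{z_i^+}{12}\Big\rangle\Big\langle L^i-\frac{z_i^+}{12}\Big|+\frac1{1440}\sum_i|z_i^-\rangle\langle z_i^-|+\frac1{720}\Big(B^3-\sum_i|z_i^+\rangle\langle z_i^+|\Big). \tag{5.1}$$
Insert $w=\sum c_{jk}L^j\cdot_0L^k$ with $\|c\|=\theta$. By the Cauchy–Schwarz inequality, both $\sum_i|\langle v|w\cdot_0L^i\rangle|^2$ and $\sum_i|\langle v|L^i\cdot_0w\rangle|^2$ are at most $\theta^2\langle v|B^3|v\rangle$. Hence
$$\sum_i|z_i^+\rangle\langle z_i^+|\le4\theta^2B^3\le B^3,$$
and (5.1) is positive semidefinite. ∎

### 5.2 If $[W,L^i]\in F_2$, then $\theta\le1/2$ is sufficient

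The hypothesis gives $w\cdot_0L^i=L^i\cdot_0w$, so $B$, $p$ and $q$ commute. Put
$$X_t=\sum_n\frac{t^{2n}K^n}{(2n)!},\qquad Y_t=\int_0^tX_s\,ds.$$
Then $\dot X_t=KY_t$ and $X_1=G$.

Let $\mathsf w$ be the operator $A\mapsto w\cdot_0A$ on $\mathcal A$. The $\star_0$-products $pX$ and $qX$ equal the ordinary operator products $\mathsf wX$ and $X\mathsf w^\dagger$. On $\mathcal A\oplus\mathcal A$ define
$$\mathbf X_t=\begin{pmatrix}X_t&(B/2-q)Y_t\\(B/2-p)Y_t&BX_t/2\end{pmatrix},\qquad Z=\begin{pmatrix}0&{\rm id}\\-\mathsf w&0\end{pmatrix}.$$
Differentiating each block gives
$$\dot{\mathbf X}_t=Z\mathbf X_t+\mathbf X_tZ^\dagger+{\rm diag}\big(0,\tfrac12\Delta Y_t\big),\qquad\mathbf X_0={\rm diag}(\mathbf 1,B/2)\ge0,$$
where the products with $Z$ are ordinary. Equivalently,
$$\mathbf X_t=e^{tZ}\mathbf X_0e^{tZ^\dagger}+\int_0^tds\int_0^sdu\;e^{(t-s)Z}\,{\rm diag}\big(0,\tfrac12\Delta X_u\big)\,e^{(t-s)Z^\dagger}.$$
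This is a linear Volterra equation for $\mathbf X$. Since $\Delta\ge0$, all its Picard iterates are positive semidefinite. Thus $\mathbf X_t\ge0$, so $G\ge0$. This completes Theorem 4. ∎

### 5.3 Examples and relation to previous studies

The first three paragraphs use the kernels of Theorem 3.

**Qubits.** If $d=2$ and $\theta<\infty$, then $N\le2$. For $\dim\mathcal S\le1$ this follows from the Cayley–Hamilton theorem, and otherwise from $\dim F_1\ge3$. So a qubit ME is CP at weak coupling iff $\theta\le1/2$.

Take $H=\omega\sigma_z/2$ and $L^\pm=\sqrt{\gamma_\pm}\,\sigma_\pm$ with $\gamma_\pm>0$. Then
$$w=\Big(\frac{i\omega}2+\frac{\gamma_--\gamma_+}4\Big)\sigma_z,\qquad P_2(L^\pm L^\mp)=\pm\frac{\sqrt{\gamma_+\gamma_-}}2\,\sigma_z,$$
and the condition is
$$4\omega^2+(\gamma_+-\gamma_-)^2\le2\gamma_+\gamma_-. \tag{5.2}$$
For $\omega=0$ this is the window $2-\sqrt3\le\gamma_+/\gamma_-\le2+\sqrt3$, known from the short-time analysis of this model [7]. For pure decay, $\gamma_+=0$, one has $\theta=\infty$, and CP fails at every coupling.

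**Lie algebras.** If $[L^i,L^j]\in F_1$ for all $i,j$ and $\theta<\infty$, then $[W,L^i]\in F_2$. The exact condition is again $\theta\le1/2$. This covers every generator with a single Lindblad operator.

Take a spin $j\ge1$ with $L^a=\sqrt{\gamma_a}J_a$ and $\gamma_a>0$ for $a=x,y,z$, and let $H$ be linear in the $J_a$. The operator $\sum r_{ab}J_aJ_b$ lies in $F_1$ iff the symmetric part of $r$ is a multiple of the identity. Therefore
$$4\theta^2=\min_{z\in\mathbb C}\sum_a\Big|1-\frac z{\gamma_a}\Big|^2=3-\frac{(\sum_a\gamma_a^{-1})^2}{\sum_a\gamma_a^{-2}}.$$
By Heron's formula, the ME is CP at weak coupling iff the three numbers $\gamma_a^{-1/2}$ satisfy the non-strict triangle inequalities.

**Few Lindblad operators.** Fix $m<d$ Lindblad operators. Then $\dim\mathcal Q\le1+m+m^2<d^2$. The Hermitian $H$ with $W\in\mathcal Q$ therefore lie in a proper affine subspace. For almost every Hamiltonian, CP fails at every nonzero coupling. The weak-coupling conclusion of [13] thus does not extend to the unmodified ME without further conditions.

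**A two-time class that is CP at weak coupling.** Let a kernel (2.3) satisfy (B). Suppose that $B_{0,0}$ is positive definite on $\mathcal S$ and that every $W_{t,s}$ lies in $F_1$. Both hold if $B_{0,0}$ has rank $d^2-1$. Then $K^0_{t,s}=B_{t,s}$, and the $n$th term of (2.4) is supported on $E_n$. Its integrand is positive semidefinite everywhere and positive definite on $E_n$ for small $u_j$. Hence $\Gamma_t>0$ for all $t\ge0$, and Theorem 2 gives CP at weak coupling.

**The map without jumps.** Apply Theorem 1 with $B_{t,s}=0$. Unless $W_{0,0}$ is a multiple of $I$, the evolution generated by the $W$ terms alone fails to be CP at short times, for every $g$. Shifting the Lindblad operators by scalars changes $W_{0,0}$ only by an element of $F_1$. So, for the kernels considered here, the criteria of [7, 13] that require this evolution to be CP apply only when $\theta=0$. The same holds for the renewal kernels $k(t-s)(\Phi-{\rm id})$ of [8], where $\Phi$ is a channel. In (5.2), for example, $\theta=0$ only when $\omega=0$ and $\gamma_+=\gamma_-$.

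## 6 Conclusion

At weak coupling, the CP of a time-non-local GKSL-like ME is governed by a finite test matrix. Under (B) and (C), any violation is confined to an initial interval whose length does not depend on the coupling. For a GKSL generator with log-convex, exponentially decaying memory, the ME is CP at weak coupling exactly when $G\ge0$. When this fails, no nonzero coupling gives a CP evolution.

The threshold $g_0$ depends on the kernel and has not been optimized, and no sufficient condition is claimed at strong coupling. For general kernels, the case in which $\Gamma_t$ is positive semidefinite but violates the hypothesis in part 2 of Theorem 2 remains open. So does sufficiency for two-time kernels that violate (B) or (C).

## Appendix A The time-non-local Redfield equation

Let the system couple to a bath through a traceless Hermitian operator. In the interaction picture this operator is a finite sum $S_t=\sum_\omega e^{i\omega t}S_\omega$. The Born approximation gives (2.2) with
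$$\mathcal L_{t,s}\rho=C(t-s)\,[S_s\rho,S_t]+\overline{C(t-s)}\,[S_t,\rho S_s].$$
Assume that $C$ is continuous and decays exponentially. Assume also that
$$\gamma(\omega)=2\,{\rm Re}\int_0^\infty du\,C(u)e^{-i\omega u}>0$$
at every frequency occurring in $S_t$.

Here $B_{t,s}=C(t-s)|S_s\rangle\langle S_t|+{\rm h.c.}$ is Hermitian but need not be positive, and $W_{t,s}=C(t-s)S_tS_s$. One has
$$\int_0^uds\,B_{u,s}=\Big(\sum_{\omega,\omega'}e^{i(\omega-\omega')u}\,\hat C(i\omega)\,|S_\omega\rangle\langle S_{\omega'}|+{\rm h.c.}\Big)+O(e^{-\nu u}).$$
The average over $[t,t+\tau]$ is $\sum_\omega\gamma(\omega)|S_\omega\rangle\langle S_\omega|+O(1/\tau)$, uniformly in $t$. Thus $\mathcal S={\rm span}\{S_\omega\}$, and (B) holds for large $\tau$. Condition (C) is immediate.

Part 1 of Theorem 2 applies. For all sufficiently small $g$, the exact solution is CP for all $t\ge T$, with $T$ independent of $g$. No secular approximation is needed.

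## Appendix B A generator with $\theta=1/2$ and $G\not\ge0$

Choose unitaries $U_1,U_2,U_3$ whose words of length at most four are linearly independent. The regular representation of a finite quotient of the free group that separates these words provides them. Put $V=U_1U_2$ and
$$L^1=U_1,\qquad L^2=U_2,\qquad L^3=U_3\Big(\alpha I+\frac{V+V^\dagger}2\Big)^{1/2},\qquad H=\frac{V-V^\dagger}{4i}.$$
For large $\alpha$, the words in the $L^i$ of length at most four are still independent, and
$$W=\tfrac12L^1L^2+(1+\alpha/2)I.$$
Removing the traces of the $L^i$ changes only terms of lower weight. With $x_i=P_1L^i$ one obtains $w=\frac12x_1\cdot_0x_2$ and $\theta=1/2$.

For $n\le4$, the $\cdot_0$-words of length $n$ in the $x_i$ form a basis of $E_n$. For $a=0,1,2$, let $v_a\in E_{2a}$ be the dual basis vector of $(x_1\cdot_0x_2)^a$.

Expand $\langle v_a|(B-p-q)^{a+b}|v_b\rangle$ in monomials. In a contributing monomial, a factor $p$ or $q$ can occur only after an even number of letters. So the factors $B$ occur in adjacent pairs. Counting the monomials with $j$ such pairs gives
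$$\langle v_a|G|v_b\rangle=\frac{(-1/2)^{a+b}}{(2a+2b)!}\sum_{j=0}^{\min(a,b)}\frac{4^j\,(a+b-j)!}{j!\,(a-j)!\,(b-j)!}.$$
The entries for $(a,b)=(0,0),(1,0),(1,1),(2,0),(2,1)$ are $1,\ -\frac14,\ \frac1{16},\ \frac1{96},\ -\frac{11}{5760}$. For $v=v_0+4v_1$ this yields
$$\langle v|G|v\rangle=0,\qquad\langle v_2|G|v\rangle=\frac1{360}\ne0.$$
Hence $G\not\ge0$, and condition (c) of Theorem 3 cannot in general be replaced by $\theta\le1/2$.
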